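\documentclass[aps,pra,10pt,twocolumn,hidelinks]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gw}{\alpha_{\rm GW}}

\begin{document}

\title{Exact Quantum Correlations from Local Hidden-Variable Theories with Limited Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garza and Hance have proposed that a conservation law removes a fraction $\sin\theta/(\pi\Delta L)$ of the hidden variables from a Bell experiment, and obtained an approximation to the singlet correlations. We show that removing this same fraction can give the quantum correlations exactly, and that it can do so if and only if $\Delta L\le1$. We then go beyond Bell states. The joint probabilities of every two-qubit state, pure or mixed, are reproduced for all spin directions by excluding a fixed $12.15\%$ of the hidden variables, whereas $12.13\%$ is not enough for the singlet. The maximally entangled states are exactly the worst case, and Hall's bound on the measurement dependence of the singlet holds for all two-qubit states. For two-outcome measurements on bipartite states of arbitrary dimension the required fraction is strictly larger, and lies between $12.54\%$ and $12.59\%$.
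\end{abstract}
\maketitle

\emph{Introduction---}A local theory whose hidden variables are distributed independently of the detector settings cannot agree with quantum mechanics~\cite{Bell}, and loophole-free experiments side with quantum mechanics~\cite{Hensen,Giustina,Shalm}. One way to keep local, deterministic outcomes is to let the settings decide which values of the hidden variables can occur. This happens in the detection loophole~\cite{Pearle}. It is taken as fundamental in supermeasured theories~\cite{HHP}, where the settings change the measure on the state space. Such a proposal has content only if the size of the change is limited.

Garza and Hance~\cite{GH} supplied such a limit. Starting from the Wigner-Araki-Yanase (WAY) theorem~\cite{Wigner,AY,Ozawa}, they argued that conservation of angular momentum excludes a fraction
\begin{equation}
 \epsilon=\frac{\sin\theta}{\pi\Delta L}
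 \label{eq:GH}
\end{equation}
of the hidden variables. Here $\theta$ is the angle between the detectors and $\Delta L$ is the spread of the conserved quantity. For $\Delta L\approx0.77$, which removes up to $41\%$ of the hidden variables, their model comes within about $0.03$ of the singlet correlation at coplanar settings. It is not exact for any constant $\Delta L$, it gives weaker correlations for two of the triplet states, and it does not cover partially entangled states.

Exact models with setting-dependent distributions are known. That of Brans~\cite{Brans} covers any two qubits but gives up independence entirely. For the singlet much less is needed~\cite{Degorre,Hall,Arroyo}: Hall's model has measurement dependence $M\approx0.276$, within about $0.1\%$ of the lower bound set by the Clauser--Horne--Shimony--Holt (CHSH) inequality~\cite{CHSH}. We know of no comparable result for partially entangled states, which in other respects are harder to simulate than the singlet~\cite{BGS}.

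Here we prove three results. First, the law~\eqref{eq:GH} allows exact agreement with quantum mechanics precisely when $\Delta L\le1$. Second, any model of the singlet with near-optimal exclusion can be converted into a model of any other two-qubit state at no extra cost. Third, this universality of the singlet fails in higher dimension, where we locate the required exclusion to within $0.04$ percentage points.

\emph{Results---}All quantum systems below are finite dimensional. Settings are denoted by $a,b$, outcomes by $x,y=\pm1$, and quantum probabilities by $p(x,y|a,b)$. A \emph{model} consists of a probability measure $\mu$ on a space $\Lambda$, jointly measurable responses $S_1(a,\lambda),S_2(b,\lambda)=\pm1$, and an allowed set $\Lambda_{ab}$ of measure $1-\epsilon_{ab}>0$ for each pair of settings. The measure may depend on the state but not on the settings. The observed statistics are those of $\mu$ conditioned on $\Lambda_{ab}$.

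For any finite measure $\nu$ with such responses, write
\begin{equation*}
 \ell_\nu(x,y|a,b)=\nu\{S_1(a,\cdot)=x,\ S_2(b,\cdot)=y\}.
\end{equation*}
A model with excluded fractions $\epsilon_{ab}$ that reproduces $p$ exists if and only if some probability measure satisfies
\begin{equation}
 \ell_\mu(x,y|a,b)\ge(1-\epsilon_{ab})\,p(x,y|a,b)
 \label{eq:crit}
\end{equation}
for all settings and outcomes. The condition is necessary because the right side is the measure of the allowed part of the event on the left. For sufficiency, adjoin a uniform $t\in[0,1]$ to $\lambda$, and allow $(\lambda,t)$ when $t\,\ell_\mu<(1-\epsilon_{ab})p$ at the outcomes that $\lambda$ produces.

We begin with Eq.~\eqref{eq:GH}, which we take as a postulate. For the singlet, $\sin\theta$ is the standard deviation of the product of the outcomes. We therefore extend the law to any state, with quantum correlator $E(a,b)$, as
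\begin{equation}
 \epsilon_{ab}=\frac{\sqrt{1-E(a,b)^2}}{\pi\Delta L}.
 \label{eq:law}
\end{equation}
We assume $\Delta L>1/\pi$, so that $\epsilon_{ab}<1$.

\textbf{Result 1.} \emph{(i) If $\Delta L\le1$, every bipartite state has a model that obeys Eq.~\eqref{eq:law} and gives the quantum correlator for all $\pm1$-valued observables. It gives the full joint probabilities whenever the quantum marginals are unbiased, as for spin measurements on Bell states and their mixtures. (ii) If $\Delta L>1$, every model that excludes at most the fraction~\eqref{eq:GH} misses the singlet correlator by more than $(1-1/\Delta L)^2/7$ at some pair of coplanar settings.}

For (i), let $|\Psi\rangle$ purify the state and let $A_a,B_b$ be the observables. Following Tsirelson~\cite{Tsirelson}, regard $u_a=A_a|\Psi\rangle$ and $v_b=B_b|\Psi\rangle$ as real unit vectors, so that $u_a\cdot v_b=E(a,b)=\cos\vartheta$ with $\vartheta\in[0,\pi]$. Take $\lambda$ uniform on the unit sphere of this real space, with $S_1=\sgn(\lambda\cdot u_a)$ and $S_2=\sgn(\lambda\cdot v_b)$. If $\vartheta$ is $0$ or $\pi$, the correlator is already correct. Otherwise, the projection of $\lambda$ onto the plane of $u_a$ and $v_b$ defines a uniform angle $\phi$ modulo $\pi$. With a suitable origin, the outcomes agree for $0<\phi<\pi-\vartheta$ and differ for $\pi-\vartheta<\phi<\pi$.

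Reference~\cite{GH} deletes a window centered on the boundary $\phi=\pi-\vartheta$. We keep its width and move it off center, deleting $[\pi-\vartheta-w_-,\,\pi-\vartheta+w_+]$ with
\begin{equation}
\begin{split}
 w_-&=\pi-\vartheta-\mathcal N\cos^2(\vartheta/2),\\
 w_+&=\vartheta-\mathcal N\sin^2(\vartheta/2),
\end{split}
\end{equation}
where $\mathcal N=\pi-\sin\vartheta/\Delta L$. The width is $\sin\vartheta/\Delta L$, as required. The two surviving intervals have lengths $\mathcal N\cos^2(\vartheta/2)$ and $\mathcal N\sin^2(\vartheta/2)$, so the observed correlator is $\cos\vartheta$. The allowed set is symmetric under $\lambda\to-\lambda$, so the marginals are unbiased.

It remains to check that $w_\pm\ge0$. Since $w_+(\vartheta)=w_-(\pi-\vartheta)$, and $w_-$ does not increase with $\Delta L$, it suffices to treat $w_-$ at $\Delta L=1$. Call this function $h$. Then $h(0)=h(\pi)=0$ and
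\begin{equation}
 h'(\vartheta)=\sin\vartheta\left[\frac\pi2-\sin\vartheta-\frac12\tan\frac\vartheta2\right].
\end{equation}
With $T=\cos^2(\vartheta/2)$, the derivative of the bracket is $1-2T-1/(4T)\le1-\sqrt2<0$. So $h$ first rises and then falls, which gives $h\ge0$.

For (ii) we use the chained inequality~\cite{Pearle,BC}. Put $\theta=\pi/(2N)$ and place $2N$ settings at angles $0,\theta,\dots,\pi-\theta$, assigned alternately to the two parties. Consider the $2N-1$ neighboring pairs and the pair formed by the two ends. Call it a fault if a neighboring pair gives equal outcomes, or if the end pair gives opposite outcomes. Every $\lambda$ produces at least one fault. Each pair excludes a fraction at most $1/(2N\Delta L)$, and the measure of a fault is at most this fraction plus its observed probability. The sum $I_N$ of the observed fault probabilities therefore obeys
\begin{equation}
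 I_N\ge d:=1-1/\Delta L .
 \label{eq:chain}
\end{equation}
The singlet gives $I_N=2N\sin^2(\theta/2)\le\pi^2/(8N)$. If all $2N$ correlators are within $e$ of their quantum values, then $d\le\pi^2/(8N)+Ne$. Choosing $N=\lceil\pi^2/(4d)\rceil<3.5/d$ gives $e\ge d/(2N)>d^2/7$. This proves Result~1.

We now turn to the full statistics of states with biased marginals. Here we use a flat law, in which the same fraction $\epsilon$ is excluded at all settings. It may be parametrized as $\epsilon=1/(\pi\Delta L)$, the peak value of Eq.~\eqref{eq:GH}.

For a two-qubit state $\varrho$, let $Z(\varrho)$ be the infimum of the total masses of measures $\nu$ with $\ell_\nu\ge p_\varrho$ for all spin directions. By Eq.~\eqref{eq:crit}, the threshold value of $\epsilon$ is $1-1/Z(\varrho)$. The quantity $Z-1$ is the generalized robustness of nonlocality~\cite{Baek}. It is convex in $\varrho$, because measures can be added, and it is invariant under local unitaries.

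For the singlet, $Z_0=Z(\psi^-)$ obeys
\begin{equation}
 1.13807<\frac{2+\sqrt2}{3}\le Z_0\le\frac1\gw<1.13822,
 \label{eq:Z0}
\end{equation}
where
\begin{equation*}
 \gw=\min_{0\le\vartheta<\pi}\frac{1-\vartheta/\pi}{\cos^2(\vartheta/2)}=0.87856\ldots
\end{equation*}
is the Goemans--Williamson constant~\cite{GW}. The upper bound comes from the hemisphere responses used above. The lower bound is the $N=2$ chain: each $\lambda$ avoids a fault on at most three pairs, while the quantum probabilities of no fault sum to $2+\sqrt2$.

\textbf{Result 2.} \emph{Every two-qubit state $\varrho$, with concurrence $C(\varrho)$, satisfies}
\begin{equation}
 Z(\varrho)\le Z_0-0.09\,[1-C(\varrho)].
 \label{eq:main}
\end{equation}
\emph{Hence the maximally entangled states, and only they, need the most exclusion. Every two-qubit state is reproduced exactly with $\epsilon=1-\gw<0.1215$, while the singlet requires $\epsilon\ge(3\sqrt2-4)/2>0.1213$.}

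The idea is that multiplying a singlet model by one plus an odd function changes its marginals and leaves its correlators alone. We construct the odd function and then use it.

After relabeling settings, any maximally entangled state has probabilities $p_\Phi=(1+xy\,a\cdot b)/4$. Fix $Z$ with $Z_0<Z\le7/6$, and a probability measure $\mu$ with $Z\ell_\mu\ge p_\Phi$. With $da$ and $db$ the normalized uniform measure on the Bloch sphere, define
\begin{equation*}
 u(\lambda)=\int S_1(a,\lambda)\,a\,da,\quad
 v(\lambda)=\int S_2(b,\lambda)\,b\,db .
\end{equation*}
Both vectors have length at most $1/2$. The four numbers $Z\ell_\mu-p_\Phi$ are nonnegative and sum to $Z-1$, so
\begin{equation*}
 \bigl|Z\,\E[S_1(a)S_2(b)]-a\cdot b\bigr|\le Z-1 .
\end{equation*}
Multiply by $a\cdot b$ and integrate. The averages of $(a\cdot b)^2$ and $|a\cdot b|$ are $1/3$ and $1/2$, so $Z\,\E[u\cdot v]\ge1/3-(Z-1)/2\ge1/4$. Put $\beta=\E|u+v|/2$. Since $|u+v|\ge|u+v|^2\ge4u\cdot v$, we obtain
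\begin{equation}
 Z\beta\ge1/2 .
 \label{eq:beta}
\end{equation}

Let $n(\lambda)$ be the unit vector along $u+v$, or a fixed unit vector if $u+v=0$. Now symmetrize the model by adjoining a uniformly random rotation $R$, a random sign $\sigma$, and a fair coin that exchanges the two response functions. The responses become $\sigma S_i(R^{-1}\,\cdot\,,\lambda)$ and the direction becomes $\sigma Rn$. We keep the old symbols for the new objects. The inequality $Z\ell_\mu\ge p_\Phi$ survives, since $p_\Phi$ has all three symmetries.

The direction $n$ is now uniform on the sphere, and the random sign gives $\E[n]=\E[nS_1S_2]=0$. The vector $\E[nS_1(a)]$ is rotation covariant, so it is a fixed multiple of $a$. Taking the scalar product with $a$ and integrating shows, by the exchange symmetry, that the multiple is $\E[n\cdot(u+v)]/2=\beta$. The same holds for $S_2$. The indicator of the outcomes $(x,y)$ is $(1+xS_1)(1+yS_2)/4$, and so
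\begin{equation}
 \E\bigl[n_z\,\mathbf 1\{S_1=x,S_2=y\}\bigr]=\frac\beta4\,(xa_z+yb_z).
 \label{eq:tilt}
\end{equation}

Consider a pure state $|\psi\rangle\propto|00\rangle+k|11\rangle$ with $0\le k\le1$. Its concurrence is $s=2k/(1+k^2)$, and each qubit has polarization $c=(1-k^2)/(1+k^2)$ along $z$. After reversing the second Cartesian component of $b$, its correlator is $s\,a\cdot b+(1-s)a_zb_z$. Using $c+s-1=s(1-k)$, we can write
\begin{equation}
 p_\psi=s\,p_\Phi+(1-s)\,p_{00}+\frac{s(1-k)}4\,(xa_z+yb_z),
 \label{eq:decomp}
\end{equation}
where $p_{00}=(1+xa_z)(1+yb_z)/4$ belongs to a product state and has an ordinary local model.

Let $\nu$ be the sum of that local model, with mass $1-s$, and the measure
\begin{equation}
 sZ\,(1+Fn_z)_+\,d\mu,\qquad F=\frac{1-k}{Z\beta},
 \label{eq:nu}
\end{equation}
where $(t)_+=\max(t,0)$. Since $(t)_+\ge t$, Eqs.~\eqref{eq:tilt} and~\eqref{eq:decomp} give
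\begin{equation*}
 \ell_\nu\ge(1-s)p_{00}+sZ\ell_\mu+\frac{s(1-k)}4(xa_z+yb_z)\ge p_\psi .
\end{equation*}
As $n_z$ is uniform on $[-1,1]$, the total mass is
\begin{equation}
 |\nu|=1-s+sZ+sZ\,\frac{(F-1)_+^2}{4F},
 \label{eq:mass}
\end{equation}
with the last term read as zero when $F\le1$.

By Eq.~\eqref{eq:beta}, $F\le2(1-k)$, so the last term vanishes for $k\ge1/2$. For $k<1/2$, set $j=k/(1-k)\in[0,1)$. The function $(F-1)^2/F$ increases for $F\ge1$, and $s=2k(1-s)/(1-k)^2$. Therefore
\begin{equation*}
\begin{split}
 s\,\frac{(F-1)_+^2}{4F}&\le(1-s)\frac{k(1-2k)^2}{4(1-k)^3}\\
 &=(1-s)\frac{j(1-j)^2}4\le\frac{1-s}{27}.
\end{split}
\end{equation*}
In all cases, then,
\begin{equation}
 |\nu|\le Z-(1-s)\left(\tfrac{26}{27}Z-1\right)\le Z-0.09\,(1-s),
\end{equation}
where the last step uses Eq.~\eqref{eq:Z0}. Letting $Z$ decrease to $Z_0$ proves Eq.~\eqref{eq:main} for pure states. A mixed state is a mixture of pure states whose average concurrence is $C(\varrho)$~\cite{Wootters}, and convexity completes the proof.

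The construction is explicit if we start from Bell's hemisphere model. Then $Z=1/\gw$, $n=\lambda$, $\beta=1/2$, and the weight in Eq.~\eqref{eq:nu} is proportional to $[1+2\gw(1-k)\lambda_z]_+$. In terms of the flat law, $\Delta L\le2.62$ suffices for all two-qubit states and $\Delta L\ge2.63$ fails for the singlet. Unsharp two-outcome measurements are also covered, since each is a mixture of a spin measurement and constant outputs.

Hall's measurement dependence $M$ is the largest $L^1$ distance between the hidden-variable distributions at two pairs of settings~\cite{Hall}. Two allowed sets differ by a set of measure at most $2\epsilon$. Every two-qubit state therefore has a local deterministic model with
\begin{equation}
 M\le\frac{2\epsilon}{1-\epsilon}=2\left(\frac1\gw-1\right)<0.2765 ,
\end{equation}
which is the value of Hall's model for the singlet.

Finally, we remove the restriction to qubits. Define $Z$ in the same way for any bipartite state, with all $\pm1$-valued observables as settings, and let $Z_\infty$ be its supremum over states and dimensions.

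\textbf{Result 3.} \emph{The constant $Z_\infty$ satisfies}
\begin{equation}
 0.87414\le\frac1{Z_\infty}\le6\sqrt7-15=0.874507\ldots
 \label{eq:inf}
\end{equation}
\emph{Thus $\epsilon=0.12586$ suffices for every bipartite state, and no $\epsilon<16-6\sqrt7=0.12549\ldots$ does.}

The first inequality is an application of the rounding scheme for MAX 2-AND of Brakensiek, Huang, Potechin and Zwick~\cite{BHPZ}, whose proof is computer assisted. Given a reference unit vector $v_0$, their scheme turns each unit vector into a sign, using only that vector, $v_0$, and randomness. Whenever the four numbers $(v_0+xu)\cdot(v_0+yv)/4$ are nonnegative, the vectors $u,v$ receive the signs $x,y$ with probability at least $0.87414$ times the corresponding number. Take $v_0=|\Psi\rangle$, $u=u_a$ and $v=v_b$ as before. The four numbers are then $p(x,y|a,b)$, and Eq.~\eqref{eq:crit} follows.

For the second inequality we combine the Hadamard bases of the Khot--Vishnoi game~\cite{KV,BRSW} with a distribution of the kind used in Austrin's hardness results for MAX 2-AND~\cite{Austrin}. Take the maximally entangled state of local dimension $D=2^m$. Measuring real projectors $P$ and $Q$ gives the outcome $(+,+)$ with probability $\tr(PQ)/D$. Let $H_{ij}=(-1)^{i\cdot j}/\sqrt D$ for $i,j\in\mathbb F_2^m$. For $\zeta\in\{\pm1\}^D$ and $X\in\{0,1\}^D$, define the projector
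\begin{equation}
 P_{\zeta,X}=\diag(\zeta)\,H\diag(X)\,H\diag(\zeta).
\end{equation}
Note that $I-P_{\zeta,X}=P_{\zeta,1-X}$. Also, multiplying $\zeta$ entrywise by the character $i\mapsto(-1)^{t\cdot i}$ has the same effect as translating the indices of $X$ by $t$.

Fix $0<r<1$ and choose settings at random as follows. Let $\zeta$ be uniform, and let $\xi$ have independent $\pm1$ entries of mean $r$. Let the pairs $(X_j,Y_j)$ be independent and equal to $(1,1)$, $(1,0)$, $(0,0)$ with probabilities $1/3$, $1/6$, $1/2$. Obtain $X'$ by flipping each bit of $X$ independently with probability $(1-r)/2$. The first party measures $P_{\xi\zeta,X'}$ and the second measures $P_{\zeta,Y}$. Averaging over $\xi$ multiplies off-diagonal entries by $r^2$, so $\E_\xi P_{\xi\zeta,X'}\ge r^2P_{\zeta,X'}$ as operators. Since $(1+r)/2\ge r$, the averaged quantum probabilities obey
\begin{equation}
 \bar p_{++}\ge r^3/3,\qquad \bar p_{--}\ge r^3/2 .
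 \label{eq:q}
\end{equation}

Suppose that a probability measure satisfies $\ell_\mu\ge\eta p$. For each $\lambda$ define the $[0,1]$-valued functions
\begin{equation*}
\begin{split}
 f(P)&=\tfrac12+\tfrac14[S_1(P,\lambda)-S_1(I-P,\lambda)],\\
 g(Q)&=\tfrac12[1+S_2(Q,\lambda)].
\end{split}
\end{equation*}
Replacing $P$ by $I-P$ only exchanges the quantum outcomes. Hence $\E_\lambda[fg]\ge\eta p_{++}$ and $\E_\lambda[(1-f)(1-g)]\ge\eta p_{--}$ at all settings. Put
\begin{equation*}
 f_\zeta(X)=\E_{X'|X}f(P_{\zeta,X'}),\qquad \tilde f_\zeta=\E_\xi f_{\xi\zeta},
\end{equation*}
and $g_\zeta(Y)=g(P_{\zeta,Y})$. The string $X$ is uniform and $f(I-P)=1-f(P)$, so $\tilde f_\zeta$ has mean $1/2$.

We next show that, for most $\zeta$, no single bit has much effect on $\tilde f_\zeta$. The influence of bit $j$ on a function $\varphi$ of $X$ is $\Inf_j(\varphi)=\sum_{S\ni j}\hat\varphi(S)^2$, where $\hat\varphi$ is the Fourier--Walsh transform. The bit flips multiply the coefficient at $S$ by $r^{|S|}$, so
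\begin{equation*}
 \sum_j\Inf_j(f_\zeta)\le\max_{l\ge0}\,l\,r^{2l}\le K:=\frac1{1-r^2}.
\end{equation*}
By the translation property, $\E_\zeta\Inf_j(f_\zeta)$ does not depend on $j$, and is therefore at most $K/D$. The square root of an influence is a seminorm, so $\Inf_j(\tilde f_\zeta)^{1/2}\le\E_\xi\Inf_j(f_{\xi\zeta})^{1/2}$. Bonami's inequality~\cite{Bonami} states that averaging over $\xi$ is a contraction from $L^2$ to $L^{2\kappa}$ of the variable $\zeta$, where $\kappa=(1+r^{-2})/2>1$. It follows that $\E_\zeta[\Inf_j(\tilde f_\zeta)^\kappa]\le(K/D)^\kappa$. For any $\tau>0$, Markov's inequality then gives
\begin{equation}
 \Pr_\zeta\Bigl[\max_j\Inf_j(\tilde f_\zeta)>\tau\Bigr]\le D\left(\frac K{D\tau}\right)^{\kappa},
 \label{eq:small}
\end{equation}
which tends to zero as $D\to\infty$, uniformly in $\lambda$.

We use the two-function case of Mossel's theorem~\cite{Mossel}. Let $(X_j,Y_j)$ be independent copies of a fixed finite-valued pair with maximal correlation $\rho<1$. For every $\delta>0$ there is a $\tau>0$, independent of the number of copies, with the following property. If $\varphi(X)$ and $\gamma(Y)$ take values in $[0,1]$, and for each $j$ at least one of them has $j$th influence at most $\tau$, then
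\begin{equation*}
 \E[\varphi\gamma]\le\Gamma_\rho(\E\varphi,\E\gamma)+\delta .
\end{equation*}
Here $\Gamma_\rho(q',q)$ is the probability that two standard Gaussians with correlation $\rho$ fall below their $q'$ and $q$ quantiles, respectively.

Our bits have covariance $1/6$ and variances $1/4$ and $2/9$, so $\rho=1/\sqrt2$. Write the two Gaussians as $(G+G')/\sqrt2$ and $G$, with $G,G'$ independent. If $G$ sits at its $t$ quantile, the first Gaussian is negative with probability $1-t$. Hence
\begin{equation}
 \Gamma_{1/\sqrt2}(1/2,q)=\int_0^q(1-t)\,dt=q-\frac{q^2}2 .
\end{equation}
Now let $q$ be the mean of $g_\zeta(Y)$ over $\lambda$, $\zeta$ and $Y$. By Eq.~\eqref{eq:small} and concavity, the overall mean of $\tilde f_\zeta g_\zeta$ is at most $q-q^2/2+2\delta$ once $D$ is large. The mean of $(1-\tilde f_\zeta)(1-g_\zeta)$ equals that of $\tilde f_\zeta g_\zeta$ plus $1/2-q$, so it is at most $(1-q^2)/2+2\delta$. Comparing with Eq.~\eqref{eq:q},
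\begin{equation}
 \eta r^3\le\min\left\{3q-\tfrac32q^2,\ 1-q^2\right\}+6\delta .
\end{equation}
On $[0,1]$ the first entry increases and the second decreases. They meet at $q=3-\sqrt7$, where both equal $6\sqrt7-15$. Taking $\delta\to0$ and $r\to1$ proves Result~3.

\emph{Discussion---}Result~1 shows that the departures from quantum mechanics found in Ref.~\cite{GH} come from the position of the excluded window and are not forced by its size. The triplet formula of that work amounts to Eq.~\eqref{eq:law} with $\Delta L$ replaced by $(\Delta L_\xi+1)/\sqrt3$, where $\Delta L_\xi$ is the spread of the probe. For $1/2\le\Delta L_\xi\le\sqrt3-1$, the singlet and these triplets can therefore all be reproduced exactly, and no difference between them need appear.

The test that does not depend on the position of the window is Eq.~\eqref{eq:chain}. Christensen \emph{et al.}\ measured $I_{18}=0.126\pm0.001$ with photons~\cite{Christensen}. If Eq.~\eqref{eq:GH} applies to polarization, and fair sampling is assumed, this requires $\Delta L\le1.15$. The centered window gives $I_N\ge1-1/(2\Delta L)$, or about $0.35$ at $\Delta L=0.77$, so under the same assumptions those data already exclude it at its best-fit value.

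The off-center window is a close relative of Hall's reweighting of Bell's model~\cite{Hall}. What Result~1 adds is compatibility with the WAY width and the sharp threshold. Result~2 is the main advance over the singlet models. Densities linear in a hidden direction go back to Kochen and Specker~\cite{KS}, and the new step is to use one to carry a singlet model over to every two-qubit state without loss. The result complements the calculation of the local content of pure two-qubit states~\cite{PBG}, which asks for the largest local measure lying below the quantum probabilities, where we ask for the smallest one lying above them.

Results~2 and~3 also bear on Bell expressions. If a two-outcome expression has nonnegative coefficients, its value on $\varrho$ is at most $Z(\varrho)$ times its local maximum. Two qubits thus never exceed the ratio $1/\gw<1.13822$ familiar from XOR games~\cite{CHTW}, even when marginals are tested. By linear-programming duality, the finite examples behind Result~3 yield expressions with ratios approaching $1/(6\sqrt7-15)\approx1.1435$. Any ratio above $1/\gw$ certifies that the source is not a pair of qubits.

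Our results have limits. Equation~\eqref{eq:GH} is assumed, and Eq.~\eqref{eq:law} and the flat law are our extensions of it. We have not derived them, or the allowed sets, from a measurement interaction. As in Ref.~\cite{GH}, the allowed set depends on both settings, so Bell's theorem is not contradicted. The constants $Z_0$ and $Z_\infty$ are bracketed here rather than evaluated, and measurements with more than two outcomes are not covered. We also leave open whether the setting-dependent law~\eqref{eq:law} at $\Delta L=1$ can reproduce the marginals of partially entangled qubits as well as their correlators.

\emph{Code Availability Statement---}No code was written or run for this work.

\begin{thebibliography}{99}
\bibitem{Bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{Hensen} B. Hensen \emph{et al.}, Nature \textbf{526}, 682 (2015).
\bibitem{Giustina} M. Giustina \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 250401 (2015).
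\bibitem{Shalm} L. K. Shalm \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 250402 (2015).
\bibitem{Pearle} P. M. Pearle, Phys. Rev. D \textbf{2}, 1418 (1970).
\bibitem{HHP} J. R. Hance, S. Hossenfelder, and T. N. Palmer, Found. Phys. \textbf{52}, 81 (2022).
\bibitem{GH} A. J. Garza and J. R. Hance, Quantum-like correlations from local hidden-variable theories under conservation law, arXiv:2511.06043 (2025).
\bibitem{Wigner} E. P. Wigner, Z. Phys. \textbf{133}, 101 (1952).
\bibitem{AY} H. Araki and M. M. Yanase, Phys. Rev. \textbf{120}, 622 (1960).
\bibitem{Ozawa} M. Ozawa, Phys. Rev. Lett. \textbf{88}, 050402 (2002).
\bibitem{Brans} C. H. Brans, Int. J. Theor. Phys. \textbf{27}, 219 (1988).
\bibitem{Degorre} J. Degorre, S. Laplante, and J. Roland, Phys. Rev. A \textbf{72}, 062314 (2005).
\bibitem{Hall} M. J. W. Hall, Phys. Rev. Lett. \textbf{105}, 250404 (2010); erratum, \textbf{116}, 219902 (2016).
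\bibitem{Arroyo} E. A. Arroyo, A geometric family of correlations containing the quantum singlet, arXiv:2606.12045 (2026).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{BGS} N. Brunner, N. Gisin, and V. Scarani, New J. Phys. \textbf{7}, 88 (2005).
\bibitem{Tsirelson} B. S. Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980).
\bibitem{BC} S. L. Braunstein and C. M. Caves, Ann. Phys. (N.Y.) \textbf{202}, 22 (1990).
\bibitem{Baek} K. Baek, J. Ryu, and J. Lee, Robustness measures for quantifying nonlocality, arXiv:2311.07077 (2023).
\bibitem{GW} M. X. Goemans and D. P. Williamson, J. ACM \textbf{42}, 1115 (1995).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{BHPZ} J. Brakensiek, N. Huang, A. Potechin, and U. Zwick, Separating MAX 2-AND, MAX DI-CUT and MAX CUT, arXiv:2212.11191 (2022); see the rounding scheme proving Theorem 1.4.
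\bibitem{KV} S. A. Khot and N. K. Vishnoi, J. ACM \textbf{62}, 8 (2015).
\bibitem{BRSW} H. Buhrman, O. Regev, G. Scarpa, and R. de Wolf, Theory Comput. \textbf{8}, 623 (2012).
\bibitem{Austrin} P. Austrin, SIAM J. Comput. \textbf{39}, 2430 (2010).
\bibitem{Bonami} A. Bonami, Ann. Inst. Fourier \textbf{20}, 335 (1970).
\bibitem{Mossel} E. Mossel, Geom. Funct. Anal. \textbf{19}, 1713 (2010), arXiv:math/0703683; see the theorem under ``Statements of main results'' and the proposition following it.
\bibitem{Christensen} B. G. Christensen, Y.-C. Liang, N. Brunner, N. Gisin, and P. G. Kwiat, Phys. Rev. X \textbf{5}, 041052 (2015).
\bibitem{KS} S. Kochen and E. P. Specker, J. Math. Mech. \textbf{17}, 59 (1967).
\bibitem{PBG} S. Portmann, C. Branciard, and N. Gisin, Phys. Rev. A \textbf{86}, 012104 (2012).
\bibitem{CHTW} R. Cleve, P. H{\o}yer, B. Toner, and J. Watrous, Consequences and limits of nonlocal strategies, arXiv:quant-ph/0404076 (2004).
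\end{thebibliography}

\end{document}
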